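\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\score}{score}
\DeclareMathOperator{\pscore}{pscore}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\deficit}{deficit}
\newcommand{\phragmms}{\mathrm{Phragmms}}
\newcommand{\MMS}{\mathrm{MMS}}
\newcommand{\bal}{\mathrm{Bal}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{therule}{Algorithm}

\title{A short and tight analysis of the Phragmms election rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An approval-based committee election should give cohesive groups of voters the seats they deserve, and should keep any small group from holding too many. Cevallos and Stewart showed that their rule $\phragmms$ does both: it satisfies \emph{proportional justified representation} (PJR), it approximates the \emph{maximin support} objective within a factor of $3.15$, and both guarantees can be verified on its output in linear time. Their proof uses flow decompositions, a one-parameter family of voter sets, and an integral over that family.

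We prove the same theorem, for the same rule and the same test, by elementary counting. The approximation guarantee comes from giving each voter a price and summing the prices in two ways. The argument also lowers the factor to $(3+\sqrt5)/2\approx 2.618$, and an example shows that this is the exact worst-case ratio of the rule.
\end{abstract}

\section{Introduction}

In an approval-based committee election, each voter submits a set of acceptable candidates, and a rule must fill $k$ seats from these ballots~\cite{LS}. The outcome can be unfair in two ways: a group of voters may receive too few seats for its strength, or too many. The second failure is a security risk in blockchain networks that use Nominated Proof-of-Stake, where the winners operate the consensus protocol. Such a network can afford very little computation, so it needs a rule whose result can be computed by an untrusted party and then checked cheaply. Cevallos and Stewart~\cite{CS} designed $\phragmms$ for this purpose. In this paper we give a simpler proof of their main theorem.

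\paragraph{Problem definition.}
Two criteria, both defined in Section~\ref{s:prel}, correspond to the two failures.

\textbf{Proportional representation:} The PJR axiom of S\'anchez-Fern\'andez et al.~\cite{PJR} grants $r$ representatives to any group that holds an $r/k$ fraction of the votes and agrees on $r$ candidates. It is satisfied by Phragm\'en's sequential rule~\cite{BFJL} and by the maximin support method $\MMS$~\cite{MMS}.

\textbf{Security:} The maximin support objective~\cite{MMS} divides each vote among approved winners, and values a committee by the backing of its weakest member. It is shown in~\cite{CS} that this objective is NP-hard to approximate within any constant factor below $1.2$, that Phragm\'en's sequential rule achieves no constant factor, and that $\MMS$ achieves a factor of $2$. Brill and Peters~\cite{BP} later used the last result to complete partial committees. However, $\MMS$ solves a balancing problem for every candidate in every round, whereas $\phragmms$ solves one per round. Boehmer et al.~\cite{Polkadot} compare $\phragmms$ with other rules on data from the Polkadot network. We know of no proof of its approximation guarantee other than the original one.

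\paragraph{Our contribution.}
Let $\gamma:=(3+\sqrt5)/2<2.62$. We write $E$ for the set of approvals, $C$ for the set of candidates, and $\bal$ for the time needed to balance the votes over a given committee, which is polynomial. The next two statements are Theorems~1 and~2 of~\cite{CS}, with $\gamma$ in place of $3.15$.

\begin{theorem}\label{thm:main}
The $\phragmms$ rule runs in time $O(k\cdot(\bal+|E|))$. Its output satisfies PJR and is a $\gamma$-approximation for maximin support.
\end{theorem}

\begin{theorem}\label{thm:verify}
There is an $O(|E|)$-time test that accepts every output of $\phragmms$, and accepts only solutions that satisfy PJR and are $\gamma$-approximations for maximin support. It can be divided among computing units that each run in time $O(|C|)$.
\end{theorem}

Cevallos and Stewart ask whether their factor for $\phragmms$ is tight. Theorem~\ref{thm:main} shows that it is not, and the following result determines the true value.

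\begin{theorem}\label{thm:tight}
For every $\rho<\gamma$ there is an instance on which the optimal maximin support is at least $\rho$ times that obtained by $\phragmms$, however ties are broken.
\end{theorem}

We do not revisit the other results of~\cite{CS}, such as those on hardness, on $\MMS$ and on local search.

\paragraph{Organization of the paper and technical overview.}
After the preliminaries in Section~\ref{s:prel}, we prove the three theorems in Sections~\ref{s:rule}, \ref{s:verify} and~\ref{s:tight}, and conclude in Section~\ref{s:conc}. The only outside result we use is that convex quadratic programs are solvable in polynomial time, and it serves only to bound $\bal$ (Appendix~\ref{s:bal}).

We keep the plan of~\cite{CS}: the rule maintains a local optimality condition, and this condition implies both guarantees. The original proof carries out the plan by decomposing flows into paths in three places: to describe balanced solutions, to show that supports fall as the committee grows, and to construct a nested family of voter sets with a real parameter (Lemmas~4, 16 and~19 of the arXiv version). It then integrates over the family (Lemmas~21 and~22), and obtains $3.15$ from a transcendental inequality.

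We replace these steps with two short arguments. The first, Lemma~\ref{lem:compare}, compares two vote distributions by looking at the members that do better under one of them. Applied twice, it yields local optimality. Arguments of this type are familiar from the theory of balanced loads~\cite{Hajek90,Hajek96,AS}. The second, Lemma~\ref{lem:approx}, is the main new idea. In the manner of weak duality, we price the votes so that their total value equals the total amount by which the winners fall short of the optimal support. An optimal solution cannot spend more than this value, and the result is a quadratic inequality for the approximation ratio.

The remaining ingredients are not new, and we prove them to keep the paper self-contained. Voter loads go back to Phragm\'en; see~\cite{BFJL}. The insertion step, the closed formula for scores, and the test with its division into units come from~\cite{CS}. The proof of PJR is a version of the one in~\cite{CS}, and of the priceability argument of Peters and Skowron~\cite{PS}.

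\section{Preliminaries}\label{s:prel}

We use the notation of~\cite{CS}. An instance consists of a bipartite approval graph $(N\cup C,E)$ without isolated vertices, a strength $s_n>0$ for each voter $n\in N$, and a number of seats $0<k<|C|$. The neighborhoods of voter $n$ and of candidate $c$ are $C_n$ and $N_c$. We write $s(N'):=\sum_{n\in N'}s_n$, $A+c:=A\cup\{c\}$ and $x^+:=\max\{x,0\}$. Runtimes count arithmetic operations.

\paragraph{Proportional justified representation.}
Let $\hat t:=s(N)/k$. A committee $A\subseteq C$ of size $k$ satisfies PJR if there are no group $N'\subseteq N$ and integer $1\le r\le k$ such that
\begin{equation}\label{eq:pjr}
s(N')\ge r\hat t,\qquad \Big|\bigcap_{n\in N'}C_n\Big|\ge r,\qquad\text{and}\qquad \Big|A\cap\bigcup_{n\in N'}C_n\Big|\le r-1.
\end{equation}

\paragraph{Maximin support objective.}
A vector $w\in\mathbb{R}_{\ge0}^E$ is \emph{feasible} if $\sum_{c\in C_n}w_{nc}\le s_n$ for all $n\in N$. A \emph{solution} is a pair $(A,w)$ with $A\subseteq C$, $|A|\le k$ and $w$ feasible, and it is \emph{full} if $|A|=k$. The \emph{supports} of a candidate and of a committee are
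\[
\supp_w(c):=\sum_{n\in N_c}w_{nc}\qquad\text{and}\qquad \supp_w(A):=\min_{c\in A}\supp_w(c),
\]
with $\supp_w(\emptyset):=\infty$. Let $t^*>0$ be the largest value of $\supp_w(A)$ over full solutions. A full solution is an \emph{$\alpha$-approximation} if $\supp_w(A)\ge t^*/\alpha$.

\paragraph{Balanced solutions.}
A feasible vector $w$ is \emph{balanced for $A$}, and $(A,w)$ is a \emph{balanced solution}, if for every voter $n$:
\begin{enumerate}
\item[(B1)] if $A\cap C_n\ne\emptyset$, then $\sum_{c\in A\cap C_n}w_{nc}=s_n$; and
\item[(B2)] if $c,d\in A\cap C_n$ and $w_{nc}>0$, then $\supp_w(c)\le\supp_w(d)$.
\end{enumerate}
That is, a voter with representatives spends her whole vote on the weakest of them.

\begin{remark}
Balanced vectors are defined in~\cite{CS} as the optima of a quadratic program. In Appendix~\ref{s:bal} we check that the two definitions agree. In particular, every committee has a balanced vector, and one can be found in polynomial time.
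\end{remark}

In a balanced solution every member has positive support: any voter who approves of it gives positive weight to some member by (B1), and that member's support is no larger by (B2). We can therefore define the \emph{load} of voter $n$ as
\[
\ell_n:=\max_{c\in A\cap C_n}\frac1{\supp_w(c)},\qquad\text{with }\ell_n:=0\text{ if }A\cap C_n=\emptyset.
\]
By (B2), we have $\ell_n=1/\supp_w(c)$ whenever $c\in A$ and $w_{nc}>0$. Hence, splitting each $s_n$ according to (B1), we get for any group $N'\subseteq N$ and any function $h$ with $h(0)=0$ that
\begin{equation}\label{eq:count}
\sum_{n\in N'}s_n\,h(\ell_n)=\sum_{c\in A}h\Big(\frac1{\supp_w(c)}\Big)\sum_{n\in N'\cap N_c}w_{nc}.
\end{equation}
We need one more fact about balanced solutions.

\begin{lemma}\label{lem:compare}
Let $w$ be balanced for $A$, and let $v$ be a feasible vector that satisfies (B2) for $A$. Then $\supp_v(c)\le\supp_w(c)$ for all $c\in A$.
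\end{lemma}

Note that (B2) holds automatically if $v$ gives all members of $A$ the same support.

\begin{proof}
Let $S:=\{c\in A:\supp_v(c)>\supp_w(c)\}$, and let $N'$ be the set of voters $n$ with $v_{nc}>0$ for some $c\in S$. For such $n$ and $c$, and any $d\in A\cap C_n$ with $w_{nd}>0$, property (B2) for $w$ and for $v$ gives
\[
\supp_w(d)\le\supp_w(c)<\supp_v(c)\le\supp_v(d),
\]
so $d\in S$. By (B1), vector $w$ thus sends all the strength of $N'$ to $S$. Therefore $\sum_{c\in S}\supp_v(c)\le s(N')\le\sum_{c\in S}\supp_w(c)$, which forces $S=\emptyset$.
\end{proof}

\section{Analysis of the election rule}\label{s:rule}

In this section we recall the rule and prove Theorem~\ref{thm:main}.

\subsection{Scoring the candidates}

For a balanced solution $(A,w)$, a candidate $c\in C\setminus A$ and a threshold $t\ge0$, the \emph{parameterized score} is%
\footnote{In~\cite{CS} the contribution of voter $n$ is called her slack, and is written as $s_n-\sum_{d\in A\cap C_n}w_{nd}\min\{1,t/\supp_w(d)\}$. It equals $s_n(1-t\ell_n)^+$ by~\eqref{eq:count} with $N'=\{n\}$ and $h(x)=\min\{1,tx\}$. The rule in~\cite{CS} also has an optional update of $w$ just before the balancing step, which overwrites it.}
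\[
\pscore(c,t):=\sum_{n\in N_c}s_n(1-t\ell_n)^+.
\]
This is the strength left to the voters of $c$ once every support above $t$ is scaled down to $t$. The function $\pscore(c,t)-t$ is continuous, strictly decreasing, positive at $0$ and eventually negative. Its unique root is the \emph{score} of $c$. Thus $\score(c)\le t$ if and only if $\pscore(c,t)\le t$.

\begin{therule}[$\phragmms$~\cite{CS}]
Start with $A=\emptyset$ and $w=0$. In each of $k$ rounds, add to $A$ a candidate of highest score in $C\setminus A$, and then replace $w$ by a vector that is balanced for the new committee. Return $(A,w)$.
\end{therule}

A balanced solution is \emph{locally optimal} if $\score(c)\le\supp_w(A)$ for all $c\in C\setminus A$. Since $t\ell_n\le1$ for all voters whenever $t\le\supp_w(A)$, the positive parts can be dropped in that range. So for nonempty $A$, local optimality says that
\begin{equation}\label{eq:local}
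\sum_{n\in N_c}s_n(1-t\ell_n)\le t\qquad\text{for all }c\in C\setminus A,\quad\text{where }t=\supp_w(A).
\end{equation}
For the same reason, the scores in a locally optimal solution solve a linear equation, which gives
\begin{equation}\label{eq:score}
\score(c)=\frac{s(N_c)}{1+\sum_{n\in N_c}s_n\ell_n}.
\end{equation}

\subsection{Preserving local optimality}

\begin{lemma}\label{lem:invariant}
The solution held by $\phragmms$ is locally optimal at the start and after every round.
\end{lemma}

\begin{proof}
The claim holds at the start, as $\supp_w(\emptyset)=\infty$. Suppose that a round takes a locally optimal solution $(A,w)$ to $(A+c,w')$, and let $t:=\score(c)\le\supp_w(A)$. We show that after the round all supports are at least $t$ and all scores are at most $t$.

Using the loads of $(A,w)$, set $v_{nd}:=t\ell_nw_{nd}$ on the edges at each $d\in A$, set $v_{nc}:=s_n(1-t\ell_n)$ on the edges at $c$, and let $v$ be zero elsewhere. This vector is feasible because $t\ell_n\le1$, and it gives every member of $A+c$ a support of exactly $t$. By Lemma~\ref{lem:compare} for committee $A+c$, we have $\supp_{w'}(A+c)\ge t$.

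Next, $w'$ satisfies (B2) for $A+c$, and hence for $A$. By Lemma~\ref{lem:compare} for committee $A$, we have $\supp_{w'}(d)\le\supp_w(d)$ for all $d\in A$. So no load decreases during the round, and therefore no score increases. Before the round, the highest score was $t$.
\end{proof}

\subsection{Deriving the two guarantees}

\begin{lemma}\label{lem:approx}
Every full, locally optimal solution $(A,w)$ is a $\gamma$-approximation for maximin support.
\end{lemma}

\begin{proof}
Scale all strengths and weights so that $t^*=1$, and let $t:=\supp_w(A)\in(0,1]$. Take an optimal solution $(A^*,w^*)$, and lower its weights until every member of $A^*$ has a support of exactly $1$. If $A^*=A$ then $t=1$ by Lemma~\ref{lem:compare}, so we assume that $A^*\ne A$.

Give the vote of $n$ a \emph{price} of $\pi_n:=(\ell_n-1)^+$ per unit, and define
\[
\cost(c):=\sum_{n\in N_c}w^*_{nc}\pi_n\quad\text{for }c\in A^*,\qquad
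\deficit(c):=\big(1-\supp_w(c)\big)^+\quad\text{for }c\in A.
\]
By the feasibility of $w^*$, and by~\eqref{eq:count} with $N'=N$ and $h(x)=(x-1)^+$,
\begin{equation}\label{eq:budget}
\sum_{c\in A^*}\cost(c)\ \le\ \sum_{n\in N}s_n\pi_n\ =\ \sum_{c\in A}\deficit(c).
\end{equation}
Three kinds of candidates appear in this inequality.
\begin{itemize}
\item If $c\in A\cap A^*$, then $\ell_n\ge1/\supp_w(c)$ for all $n\in N_c$, so $\cost(c)\ge(1/\supp_w(c)-1)^+\ge\deficit(c)$.
\item If $c\in A\setminus A^*$, then $\deficit(c)\le1-t$.
\item If $c\in A^*\setminus A$, then $\cost(c)\ge1/t-2$. Indeed, each factor $1-t\ell_n$ in~\eqref{eq:local} is non-negative, so we may lower $s_n$ to $w^*_{nc}$ there. As $\ell_n\le1+\pi_n$, this gives
\[
t\ \ge\ \sum_{n\in N_c}w^*_{nc}(1-t\ell_n)\ \ge\ 1-t-t\cdot\cost(c).
\]
\end{itemize}
By the first point, inequality~\eqref{eq:budget} stays true when we delete $A\cap A^*$ from both ends. Since $|A^*\setminus A|=|A\setminus A^*|>0$, the other two points then give $1/t-2\le1-t$. Hence $t^2-3t+1\le0$, and $t\ge(3-\sqrt5)/2=1/\gamma$.
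\end{proof}

\begin{lemma}\label{lem:pjr}
If $(A,w)$ is full and locally optimal, then $A$ satisfies PJR.
\end{lemma}

\begin{proof}
Let $t:=\supp_w(A)>0$, and suppose that $N'$ and $r$ satisfy~\eqref{eq:pjr}. Then $N'\subseteq N_c$ for some $c\in C\setminus A$. Identity~\eqref{eq:count} with $h(x)=x$ gives $\sum_{n\in N}s_n\ell_n=k$. It also gives $\sum_{n\in N'}s_n\ell_n\le r-1$, because only members approved within $N'$ contribute, and each contributes at most $1$. Therefore
\[
t+r(\hat t-t)\ \le\ \sum_{n\in N'}s_n(1-t\ell_n)\ \le\ \min\{t,\ k(\hat t-t)\},
\]
where the two upper bounds come from extending this sum of non-negative terms to $N_c$, using~\eqref{eq:local}, and to $N$. The first bound yields $\hat t\le t$. The second then yields $t\le(k-r)(\hat t-t)\le0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The output is full, and locally optimal by Lemma~\ref{lem:invariant}, so Lemmas~\ref{lem:approx} and~\ref{lem:pjr} apply to it. Lemma~\ref{lem:invariant} also shows that formula~\eqref{eq:score} is valid in every round. A round thus takes time $O(|E|)$ to compute all supports, loads and scores, and time $\bal$ to rebalance.
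\end{proof}

\section{Verifying the solution}\label{s:verify}

Lemmas~\ref{lem:approx} and~\ref{lem:pjr} do not depend on how a solution was found, so a verifier only has to check their hypotheses. This is the test of~\cite{CS}.

\begin{proof}[Proof of Theorem~\ref{thm:verify}]
Accept $(A,w)$ if $|A|=k$, vector $w$ is non-negative and feasible, and conditions (B1), (B2) and~\eqref{eq:local} hold. Every output of $\phragmms$ is accepted by Lemma~\ref{lem:invariant}, and every accepted solution has both guarantees by Lemmas~\ref{lem:approx} and~\ref{lem:pjr}. The test needs a constant number of passes over $E$.

To divide the work, fix an integer $p\ge1$ and collect the voters into batches, closing a batch as soon as it has at least $|E|/p$ edges. There are at most $p$ batches, each with at most $|E|/p+|C|$ edges. The party who submits the solution also lists the members' supports. One unit is assigned to each batch, and receives committee $A$, this list, and the ballots, strengths and weights of its own voters.

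A unit checks that $|A|=k$ and that the listed values are positive, and uses them to compute $t$ and its voters' loads. It checks non-negativity, feasibility, (B1) and (B2) for these voters, again using the listed values. It then adds their contributions to $|C|$ running totals, which it passes on: $w_{nc}$ for $c\in A$, and $s_n(1-t\ell_n)$ for $c\notin A$, over all edges $nc$ of the batch. The last unit checks that the totals for $A$ equal the listed values and that the other totals are at most $t$. The former check ensures that all units worked with the true supports, so together they perform the test above. Each unit uses time and memory $O(|E|/p+|C|)$, which is $O(|C|)$ for $p=\lceil|E|/|C|\rceil$.
\end{proof}

\section{A tight example}\label{s:tight}

This section is not needed for the guarantees above. It shows that their factor cannot be improved.

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
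We may assume that $2\le\rho<\gamma$, so that $(\rho-1)^2<\rho$. For a large integer $m$, take candidates $a_1,\dots,a_m$, $b_1,\dots,b_{m^2}$ and $d_1,\dots,d_m$, and let $k:=m+m^2$. The voters are:
\begin{itemize}
\item for each $1\le q\le m$, a voter $x_q$ of strength $1$ who approves of $d_q$ and all $a$-candidates;
\item for each $1\le q\le m$, a voter $y_q$ of strength $\rho-1$ who approves of $d_q$ and all $b$-candidates;
\item a voter $z$ of strength $\rho m^2$ who approves of all $b$-candidates.
\end{itemize}
The $b$- and $d$-candidates form a full committee in which each member can be given a support of $\rho$, so $t^*\ge\rho$. We show that $\phragmms$ elects no $d$-candidate. It must then elect all $m$ of the $a$-candidates, who share a total strength of $m$, and so its least support is at most $1$.

Let $Y:=\rho m^2+(\rho-1)m\ge m^2+1$ be the strength behind the $b$-candidates. Consider a round that starts with $i$ members of type $a$, $j$ of type $b$, and none of type $d$. Members of the same type have equal supports by (B2), so each $x_q$ has load $i/m$ and every other voter has load $j/Y$. By~\eqref{eq:score}, any remaining $a$-candidate has score $m/(i+1)\ge1$, and any remaining $b$-candidate has score $Y/(j+1)\ge1$. At least one such candidate remains, as $i+j<k$.

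Suppose that some $d_q$ has the highest score, say $1/\lambda$. Then $\lambda\le1$, and
\[
\lambda-\frac im\le\frac1m,\qquad\qquad \lambda-\frac jY\le\max\Big\{\frac1Y,\ 1-\frac{m^2}Y\Big\}=1-\frac{m^2}Y.
\]
Each bound follows by comparison with a remaining candidate of the corresponding type, or from $\lambda\le1$ if there is none. Formula~\eqref{eq:score} for $d_q$ now gives
\[
1=\Big(\lambda-\frac im\Big)+(\rho-1)\Big(\lambda-\frac jY\Big)\le\frac1m+(\rho-1)\Big(1-\frac{m^2}Y\Big).
\]
The right-hand side does not depend on the round, and tends to $(\rho-1)^2/\rho<1$ as $m\to\infty$. This is a contradiction for large $m$.
\end{proof}

\section{Conclusions and open questions}\label{s:conc}

The guarantees of $\phragmms$ follow from two elementary facts about balanced solutions: the counting identity~\eqref{eq:count} and the comparison in Lemma~\ref{lem:compare}. The resulting factor $(3+\sqrt5)/2$ is exact for the rule, and hence also for the test that accepts its outputs. An implementation of the rule and test of~\cite{CS} needs no change to benefit from it.

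It follows that $\MMS$, with its factor of $2$, is strictly better than $\phragmms$ in the worst case. We do not know whether a rule that balances only $O(k)$ times can reach a factor of $2$ with a guarantee that is verifiable in linear time. Our results also leave open the question, raised in~\cite{CS,BP}, of whether a factor below $2$ is possible in polynomial time.

\begin{thebibliography}{99}

\bibitem{AS}
V.~Anantharam and J.~Salez.
The densest subgraph problem in sparse random graphs.
\emph{Annals of Applied Probability}, 26(1), 2016.

\bibitem{Polkadot}
N.~Boehmer, M.~Brill, A.~Cevallos, J.~Gehrlein, L.~S\'anchez-Fern\'andez, and U.~Schmidt-Kraepelin.
Approval-based committee voting in practice: A case study of (over-)representation in the Polkadot blockchain.
In \emph{AAAI}, 2024. arXiv:2312.11408.

\bibitem{BFJL}
M.~Brill, R.~Freeman, S.~Janson, and M.~Lackner.
Phragm\'en's voting methods and justified representation.
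In \emph{AAAI}, 2017. Full version: arXiv:2102.12305.

\bibitem{BP}
M.~Brill and J.~Peters.
Completing priceable committees: Utilitarian and representation guarantees for proportional multiwinner voting.
In \emph{AAAI}, 2024. arXiv:2312.08187.

\bibitem{CS}
A.~Cevallos and A.~Stewart.
A verifiably secure and proportional committee election rule.
In \emph{ACM Conference on Advances in Financial Technologies}, 2021. arXiv:2004.12990.

\bibitem{Hajek90}
B.~Hajek.
Performance of global load balancing by local adjustment.
\emph{IEEE Transactions on Information Theory}, 36(6):1398--1414, 1990.

\bibitem{Hajek96}
B.~Hajek.
Balanced loads in infinite networks.
\emph{Annals of Applied Probability}, 6(1):48--75, 1996.

\bibitem{KTK}
M.~K. Kozlov, S.~P. Tarasov, and L.~G. Khachiyan.
The polynomial solvability of convex quadratic programming.
\emph{USSR Computational Mathematics and Mathematical Physics}, 20(5):223--228, 1980.

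\bibitem{LS}
M.~Lackner and P.~Skowron.
\emph{Multi-Winner Voting with Approval Preferences}.
Springer, 2023. arXiv:2007.01795.

\bibitem{PS}
D.~Peters and P.~Skowron.
Proportionality and the limits of welfarism.
In \emph{ACM Conference on Economics and Computation}, 2020.

\bibitem{PJR}
L.~S\'anchez-Fern\'andez, E.~Elkind, M.~Lackner, N.~Fern\'andez, J.~A. Fisteus, P.~Basanta~Val, and P.~Skowron.
Proportional justified representation.
In \emph{AAAI}, 2017.

\bibitem{MMS}
L.~S\'anchez-Fern\'andez, N.~Fern\'andez, J.~A. Fisteus, and M.~Brill.
The maximin support method: An extension of the D'Hondt method to approval-based multiwinner elections.
\emph{Mathematical Programming}, 2024. arXiv:1609.05370.

\end{thebibliography}

\appendix

\section{Computing a balanced solution}\label{s:bal}

Cevallos and Stewart call a feasible vector balanced for $A$ if it maximizes $\sum_{c\in A}\supp_w(c)$ and, subject to this, minimizes $Q(w):=\sum_{c\in A}\supp_w(c)^2$. The equivalence with (B1) and (B2) is known~\cite{Hajek90,CS}, and we include a short proof.

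A feasible vector maximizes the sum of supports exactly when it satisfies (B1). These vectors form a nonempty polytope, on which $Q$ attains its minimum. A minimizer satisfies (B2): if $c,d\in A\cap C_n$, $w_{nc}>0$ and $\supp_w(c)>\supp_w(d)$, then moving a small amount of weight from edge $nc$ to edge $nd$ lowers $Q$. Conversely, let a feasible vector satisfy (B1) and (B2). By Lemma~\ref{lem:compare}, applied in both directions, it gives the members of $A$ the same supports as a minimizer, so it is a minimizer too.

Balancing is therefore the minimization of a convex quadratic function under linear constraints. For rational data, an exact optimum of such a program can be computed in polynomial time~\cite{KTK}. Our analysis is indifferent to the method used; in particular, it applies to the parametric flow routine of~\cite[Appendix~A]{CS}, for which $\bal=O(|E|\cdot k+k^3)$.

\end{document}
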